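\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ydh}{{}^{H}_{H}\mathcal{YD}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\tB}{\widetilde{\mathfrak{B}}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\qb}{\mathfrak{q}}
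\newcommand{\eps}{\epsilon}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\bw}{\overline{\omega}}

\begin{document}

\title[Liftings of type $G_2$ by conjugation]{Liftings of Nichols algebras of Cartan type $G_2$ by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the classification of the liftings of Cartan type $G_2$ over a cosemisimple Hopf algebra, due to Garc\'ia Iglesias and Jury Giraldi.

We show that deforming the quantum Serre relations does not deform the Hopf subalgebra generated by the powers of the root vectors. The degenerate case, at a seventh root of unity, therefore has the same six power relations as the generic case, up to an explicit substitution.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the third part \cite{GJ} of the series on liftings of Nichols algebras that began with \cite{AAG}. The ground field $\kk$ is algebraically closed of characteristic zero, and the data are:
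\begin{itemize}[leftmargin=*,label=$\circ$]
\item A braided vector space $V$ with basis $x_1,x_2$ and $c(x_i\ot x_j)=q_{ij}x_j\ot x_i$. The matrix $\qb=(q_{ij})$ satisfies $q_{11}=q$, $q_{22}=q^3$ and $q_{12}q_{21}=q^{-3}$, for a root of unity $q$ of order $N>3$.
\item A cosemisimple Hopf algebra $H$ and a principal realization $V\in\ydh$. Thus $H$ coacts on $x_i$ by a group-like $g_i$ and acts by a character $\chi_i$, with $\chi_j(g_i)=q_{ij}$.
\end{itemize}

Let $L$ be a Hopf algebra with coradical $H$ and infinitesimal braiding $V$. We call $L$ a \emph{lifting} of $V$ if it meets the two usual conventions:
\begin{enumerate}[leftmargin=*,label=(L\arabic*)]
\item The diagram of $L$ is finite-dimensional.
\item Each $x_i\in L_1/L_0$ has a representative $a_i$ with $\Delta(a_i)=a_i\ot1+g_i\ot a_i$ and $ha_i=\chi_i(h_{(1)})a_ih_{(2)}$ for all $h\in H$.
\end{enumerate}
Both hold when $\dim L<\infty$, see \cite[2.4]{AV}. Both are tacit in \cite{GJ}, where (L1) is needed to apply \cite{A1} and (L2) is the lifting map of \cite[\S1.1]{AAG}. All the algebras in the classification satisfy them, so stating them excludes no $L$ for which the conclusion is true. The Appendix shows that neither can be dropped.

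For $H$ the algebra of a finite abelian group of order prime to $210$, the liftings were classified in \cite{AS}; under the same restriction they are described as quantum subgroups in \cite{BGM}. A recursive description for every diagonal braiding is given in \cite{AG}, through a case-by-case study of cleft objects. The explicit answer in type $G_2$ is the Main Theorem of \cite{GJ}. Its hard part is the \emph{degenerate} matrix
\[
\qb_d=\begin{pmatrix}q&q^3\\ q&q^3\end{pmatrix},\qquad N=7,
\]
for which the quantum Serre relations can be deformed. In that case \cite{GJ} uses a computer to show that a cleft object is nonzero, to find its section and to find the relations, which fill more than twenty pages.

We replace these three computations by one matrix coefficient $\omega$ of a seven-dimensional representation. Conjugation by $\omega$ carries the undeformed algebra to the deformed one, and it is multiplicative on the powers of the root vectors because their degrees are divisible by $7$. This reduces the degenerate case to the generic one. In the generic case, coassociativity determines the coefficients of the relations, so the Lusztig algebras and the twisting used in \cite{GJ} are not needed.

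The algebras $\uu(\mu)$ and $\uu(\lambda,\mu)$ below are presented in \S\ref{sec:generic} and Definition \ref{def:deg}.

\begin{maintheorem}
Let $L$ be a lifting of $V\in\ydh$.
\begin{enumerate}[leftmargin=*]
\item If $\qb\neq\qb_d$, then $L\simeq\uu(\mu)$ for some $\mu\in\kk^{\Delta_+}$.
\item If $\qb=\qb_d$, then $L\simeq\uu(\lambda,\mu)$ for some $\lambda\in\kk^2$ and $\mu\in\kk^{\Delta_+}$.
\end{enumerate}
The parameters can be taken to satisfy \eqref{eq:mu} and \eqref{eq:lambda}. Conversely, for all such parameters these algebras are liftings of $V$ and cocycle deformations of $\B(V)\#H$.
\end{maintheorem}
\begin{proof}
Combine Theorems \ref{thm:generic} and \ref{thm:deg}.
\end{proof}

Our only substantial input is Angiono's structure theory, recalled in Theorem \ref{thm:ang}, on which \cite{GJ} also rests. The proof uses no result of \cite{GJ,AAG,AG} and no Hopf--Galois theory. Remarks \ref{rem:generic} and \ref{rem:deg} compare our presentations with those of \cite{GJ}.

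Several of the tools are known. Conjugating Hopf ideals by characters is due to Masuoka \cite{M}, and Proposition \ref{pro:conj} is a variant of his construction; see also \cite{GM}. The induction in Proposition \ref{pro:all} follows \cite{AS}. The map $F$ in Section \ref{sec:powers} is Feigin's homomorphism, see \cite{Be}. Matrix representations have been used before to show that deformed algebras are nonzero, for instance in \cite{GIM}. The new step is Proposition \ref{pro:key}.

Section \ref{sec:prelim} contains the background and the conjugation argument. Section \ref{sec:powers} treats the powers of the root vectors, and Section \ref{sec:G2} proves the two cases of the theorem. The Appendix is not used in the proof.

\section{Preliminaries}\label{sec:prelim}

We write $*$ for convolution and $\langle X\rangle$ for the ideal generated by $X$. The Hopf algebras $\mT=T(V)\#H$ and $\mH=\B(V)\#H$ are $\Z^2$-graded, with $\deg x_i=\alpha_i$ and $\deg H=0$. The \emph{top term} of an element is its nonzero component of highest total degree. Induction on the degree gives:
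\begin{itemize}
\item[(T)] If $J\subseteq J'$ are subspaces and every top term of an element of $J'$ is the top term of an element of $J$, then $J=J'$.
\end{itemize}

For $\nu=a\alpha_1+b\alpha_2$ put $g_\nu=g_1^ag_2^b$ and $\chi_\nu=\chi_1^a\chi_2^b$. Then
\begin{equation}\label{eq:form}
\begin{gathered}
\chi_\nu(g_\nu)=q^{a^2-3ab+3b^2},\\
\chi_\nu(g_1)\chi_1(g_\nu)=q^{2a-3b},\qquad \chi_\nu(g_2)\chi_2(g_\nu)=q^{6b-3a}.
\end{gathered}
\end{equation}
If $\chi_\nu=\eps$, then $g_\nu$ is central in $H$ by the Yetter--Drinfeld condition. We call $\nu$ \emph{admissible} if $\chi_\nu=\eps$ and $g_\nu\neq1$. An element $y$ has \emph{weight} $\chi$ if $h\triangleright y:=h_{(1)}yS(h_{(2)})$ equals $\chi(h)y$ for all $h\in H$.

\subsection{Nichols and pre-Nichols algebras}

For $x,y$ of degrees $\nu,\nu'$, let $[x,y]_c=xy-\chi_{\nu'}(g_\nu)yx$. The root vectors are $x_1$, $x_2$ and
\[
x_{12}=[x_1,x_2]_c,\quad x_{112}=[x_1,x_{12}]_c,\quad x_{1112}=[x_1,x_{112}]_c,\quad x_\beta=[x_{112},x_{12}]_c.
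\]
Their degrees form the set $\Delta_+$, which we order by
\[
1<1112<112<\beta<12<2.
\]
Put $M=N/\gcd(N,3)$. Let $N_\alpha=N$ for $\alpha=1,12,112$, and $N_\alpha=M$ for $\alpha=2,1112,\beta$.

\begin{theorem}[Angiono]\label{thm:ang}
There is a $\Z^2$-graded braided Hopf quotient $\tB$ of $T(V)$, the distinguished pre-Nichols algebra, with the following properties.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item The ordered monomials in the $x_\alpha$ form a basis of $\tB$. For $\alpha<\alpha'$, the bracket $[x_\alpha,x_{\alpha'}]_c$ is a combination of ordered monomials in the $x_\eta$ with $\alpha<\eta<\alpha'$.
\item The $x_\alpha^{N_\alpha}$ generate a braided Hopf subalgebra $Z$, and $[y,x_\alpha^{N_\alpha}]_c=0$ for every homogeneous $y\in\tB$.
\item $\B(V)=\tB/\langle x_\alpha^{N_\alpha}:\alpha\in\Delta_+\rangle$. If $N\neq4,6$, then $\tB$ is defined by the quantum Serre relations $r_1=[x_1,x_{1112}]_c$ and $r_2=[x_{12},x_2]_c$.
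\end{enumerate}
Moreover:
\begin{enumerate}[leftmargin=*,label=\rm(\alph*),start=4]
\item $\B(V)$ is the only finite-dimensional connected, coradically graded braided Hopf algebra with degree one component $V$.
\end{enumerate}
\end{theorem}

See \cite[\S\S3--4]{A2} and \cite[\S\S2, 4]{ACS} for (a)--(c), and \cite[Theorem 2 and \S4]{A1} for (d). We put $\tH=\tB\#H$.

Minimal presentations for $N=4,6$ are given in \cite[\S4]{ACS}. The next lemma is needed only for these two values.

\begin{lem}\label{lem:five}
The algebra $\tB$ is defined by $r_1$, $r_2$ and
\[
r_3=[x_{1112},x_{112}]_c,\qquad r_4=[x_{112},x_\beta]_c,\qquad r_5=[x_\beta,x_{12}]_c.
\]
\end{lem}
\begin{proof}
These elements vanish in $\tB$ by Theorem \ref{thm:ang}(a). Modulo $r_1$, the element $(\operatorname{ad}_cx_1)^3r_2$ is a combination of $x_{1112}x_{12}$, $x_{112}^2$ and $x_{12}x_{1112}$, and the first coefficient is $q_{12}q(1+q)\neq0$. Hence each of the words
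\[
11112,\quad 122,\quad 1112112,\quad 11211212,\quad 1121212,\quad 111212
\]
is the lexicographically least word of a homogeneous element of $\langle r_1,\dots,r_5\rangle$. The quotient by this ideal is therefore spanned by the words that contain none of them.

A Lyndon word of length $>1$ is a product $uv$ of Lyndon words $u<v$. By induction on the length, the only Lyndon words that remain are $1$, $1112$, $112$, $11212$, $12$ and $2$. Every word is a nonincreasing product of Lyndon words, so in each degree the quotient is no larger than $\tB$.
\end{proof}

\subsection{Lifting maps}

Let $L$ be a lifting. By (L1) and Theorem \ref{thm:ang}(d), $\gr L=\mH$. By (L2), there is a Hopf algebra map $\pi:\mT\to L$ with $\pi|_H=\id$ and $\pi(x_i)=a_i$. Its associated graded map is the projection $\mT\to\mH$. So $\pi$ is onto, and (T) gives:
\begin{itemize}
\item[(K)] A subset of $\ker\pi$ generates $\ker\pi$ if its top terms generate $\ker(\mT\to\mH)$.
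\end{itemize}

\begin{lem}\label{lem:prim}
Let $y\in L$ have weight $\chi_\nu$ and satisfy $\Delta(y)=y\ot1+g_\nu\ot y$. Assume that $(g_\nu,\chi_\nu)\neq(g_i,\chi_i)$ for $i=1,2$. Then $y=s(1-g_\nu)$, where $s\in\kk$ can be taken to be $0$ unless $\nu$ is admissible.
\end{lem}
\begin{proof}
Write $g=g_\nu$ and $\chi=\chi_\nu$. The class of $y$ in $L_1/L_0=V\#H$ lies in $V$ and has coaction $g$ and weight $\chi$, so it is zero. Thus $y\in H$, and $y\in\kk(1-g)$ by cosemisimplicity.

Suppose that $y\neq0$. We must show that $f=\eps-\chi$ vanishes, which is clear if $g$ is central. In general, $h\triangleright g=f(h)1+\chi(h)g$. Applying $\Delta$ and comparing the terms in $H\ot1$ gives $f(h_{(1)})h_{(2)}=h_{(1)}f(h_{(2)})g$. If $f\neq0$ on a simple subcoalgebra $C$, it follows that $C=Cg$. Then all the powers of $g$ lie in $S(C)C$, so $g$ has finite order $n\geq2$. The coefficient of $g^{n-1}$ in
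\[
\eps(h)1=h\triangleright g^n=\sum_k\tbinom nk(f^{n-k}*\chi^k)(h)\,g^k
\]
now gives $nf*\chi^{n-1}=0$, a contradiction.
\end{proof}

\subsection{The strategy}

A Hopf $2$-cocycle $\sigma$ on a Hopf algebra $A$ defines a Hopf algebra $A_\sigma$ with the same coalgebra and with product
\[
x\cdot_\sigma y=\sigma(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}\,\sigma^{-1}(x_{(3)},y_{(3)}).
\]
If $A$ has coradical $H$ and $\sigma=\eps\ot\eps$ on $H\ot H$, then $x\cdot_\sigma y-xy$ has lower filtration degree, so $\gr A_\sigma=\gr A$.

Let $R$ be $T(V)$ or $\tB$, and let $A=R\#H$. Call a linear form $\omega$ on $R$ \emph{invariant} if $\omega(1)=1$ and $\omega$ vanishes in every degree $\nu$ with $\chi_\nu\neq\eps$. We extend it to $A$ by $\omega(xh)=\omega(x)\eps(h)$. It has the convolution inverse $\bw=\sum_{n\geq0}(\eps-\omega)^{*n}$, the sum being finite on each element. Put
\[
\gamma=\bw*\id,\qquad \Phi=\bw*\id*\,\omega,\qquad \sigma(x,y)=\omega\big(\gamma(x)\gamma(y)\big).
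\]
The maps $\gamma$ and $\Phi$ are bijective, fix $H$ and $V$, and preserve top terms.

\begin{pro}\label{pro:conj}
Let $\mathcal G\subset R$ be a set of homogeneous elements of nonzero degree that generates a braided Hopf subalgebra, and let $I=\langle\mathcal G\rangle\subset A$. Let $\omega$ be an invariant form such that
\[
\omega(xry)=\omega(r)\,\omega(xy),\qquad r\in\mathcal G,\quad x,y\in R.
\]
Then $\sigma$ is a Hopf $2$-cocycle that descends to $A/I$, we have
\[
\Phi(I)=\big\langle\, r_{(1)}\omega(r_{(2)})-\omega(r):r\in\mathcal G\,\big\rangle,
\]
and $\Phi$ induces an isomorphism of Hopf algebras $(A/I)_\sigma\simeq A/\Phi(I)$.
\end{pro}
\begin{proof}
The form $\sigma(x,y)=\bw(x_{(1)})\bw(y_{(1)})\omega(x_{(2)}y_{(2)})$ is a coboundary, hence a cocycle. Its inverse is
\begin{equation}\label{eq:sigmainv}
\sigma^{-1}(x,y)=\bw(x_{(1)}y_{(1)})\,\omega(x_{(2)})\,\omega(y_{(2)}).
\end{equation}
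Substitution gives $x\cdot_\sigma y=\Phi^{-1}(\Phi(x)\Phi(y))$. As $\Phi$ is a coalgebra map, it is an isomorphism of Hopf algebras $A_\sigma\to A$.

Let $I'=\langle r-\omega(r):r\in\mathcal G\rangle\subset A$. Its generators are weight vectors, so the hypothesis gives $\omega(I')=0$. For $r\in\mathcal G$ we have $\Delta(r)\in r\ot1+A\ot I$. Hence $\Delta(I')\subseteq I'\ot A+A\ot I$, and $\gamma^{-1}=\omega*\id$ maps $I'$ into $I$. By (T) it maps $I'$ onto $I$, that is, $\gamma(I)=I'$.

It follows that $\sigma$ vanishes on $I\ot A+A\ot I$. So does $\sigma^{-1}=\sum_n(\eps\ot\eps-\sigma)^{*n}$. Thus $I$ is a Hopf ideal of $A_\sigma$, and $\Phi(I)$ is a Hopf ideal of $A$. The latter contains
\[
\Phi\gamma^{-1}\big(r-\omega(r)\big)=r_{(1)}\omega(r_{(2)})-\omega(r),
\]
whose top term is $r$. By (T), these elements generate $\Phi(I)$.
\end{proof}

\section{Liftings of the powers of root vectors}\label{sec:powers}

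We first normalize the generators of $Z$. Let $\uD$ be the braided coproduct. Let $F$ be the composite of $\uD$ with the projection of $\tB\ot\tB$ onto the braided tensor product $\kk[x_1]\ot\kk[x_2]$. It is an algebra map, and $u=F(x_1)$ and $v=F(x_2)$ satisfy $vu=q_{21}uv$. For $\alpha=a\alpha_1+b\alpha_2\in\Delta_+$ we get $F(x_\alpha)=f_\alpha u^av^b$, where $f_1=f_2=1$ and
\begin{align*}
f_{12}&=1-q^{-3}, & f_{112}&=(1-q^{-2})f_{12},\\
f_{1112}&=(1-q^{-1})f_{112}, & f_\beta&=q_{21}f_{12}f_{1112}.
\end{align*}
These scalars are nonzero because $N>3$. Put
\begin{equation}\label{eq:z}
c_\alpha=f_\alpha^{N_\alpha}q_{21}^{ab\binom{N_\alpha}{2}},\qquad z_\alpha=c_\alpha^{-1}x_\alpha^{N_\alpha},\qquad\text{so that}\quad F(z_\alpha)=u^{aN_\alpha}v^{bN_\alpha}.
\end{equation}

We consider the families $\mu\in\kk^{\Delta_+}$ such that
\begin{equation}\label{eq:mu}
\mu_\alpha=0\quad\text{unless $N_\alpha\alpha$ is admissible.}
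\end{equation}
By Theorem \ref{thm:ang}, $Z$ is a quantum polynomial ring in the $z_\alpha$, and $z_\alpha$ is central in $\tH$ when $\mu_\alpha\neq0$. So there is a character $\mu$ of $Z\#H$ with $\mu(z_\alpha)=\mu_\alpha$ and $\mu|_H=\eps$. Define
\[
p_\alpha(\mu)=(\id*\mu)(z_\alpha)-\mu_\alpha\in Z\#H,\qquad \uu(\mu)=\tH/\langle p_\alpha(\mu):\alpha\in\Delta_+\rangle.
\]
The top term of $p_\alpha(\mu)$ is $z_\alpha$.

\begin{pro}\label{pro:exist}
The algebra $\uu(\mu)$ is a Hopf quotient of $\tH$, a lifting of $V$ and a cocycle deformation of $\mH$.
\end{pro}
\begin{proof}
The algebra $\tB$ is a free left $Z$-module on the ordered monomials $w$ in which each $x_\alpha$ has exponent less than $N_\alpha$. Put $\omega(zw)=\mu(z)\eps(w)$. This form is invariant. It vanishes on each $(z_\alpha-\mu_\alpha)\tB$, which is a two-sided ideal by Theorem \ref{thm:ang}(b). Now apply Proposition \ref{pro:conj} with $\mathcal G=\{z_\alpha\}$.
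\end{proof}

\begin{pro}\label{pro:all}
Let $L$ be a lifting and let $\varphi:Z\#H\to L$ be a Hopf algebra map with $\varphi|_H=\id$. Then there is $\mu$ as in \eqref{eq:mu} with $\varphi(p_\alpha(\mu))=0$ for all $\alpha$.
\end{pro}
\begin{proof}
For any $\mu$ as in \eqref{eq:mu}, the map $\psi=\varphi*\mu$ is an algebra map that fixes $H$, and $\Delta\psi=(\varphi\ot\psi)\Delta$. We want $\psi(z_\alpha)=\mu_\alpha1$ for all $\alpha$. Start with $\mu=0$ and choose the $\mu_\alpha$ one at a time, in order of increasing total degree of $z_\alpha$.

At the step $\alpha$ we have $\mu_\alpha=0$, and $\psi=\mu$ on the subalgebra $Z'$ generated by the earlier $z_\eta$. Put $\nu=N_\alpha\alpha$ and write
\[
\Delta(z_\alpha)=g_\nu\ot z_\alpha+\sum z'\ot z'',\qquad z''\in Z'.
\]
Then $y=\psi(z_\alpha)=\sum\varphi(z')\mu(z'')$ has weight $\chi_\nu$, and
\[
\Delta(y)=g_\nu\ot y+\sum\varphi(z')\ot\psi(z'')=g_\nu\ot y+y\ot1.
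\]
Since $\chi_\nu(g_\nu)=1\neq q_{ii}$, Lemma \ref{lem:prim} gives $y=s(1-g_\nu)$, with $s=0$ unless $\nu$ is admissible. Change $\mu_\alpha$ to $s$. This leaves $\psi$ unchanged on $Z'$ and turns $\psi(z_\alpha)$ into $y+sg_\nu=s$.
\end{proof}

\subsection{On the coproduct of $Z$}

To write out the $p_\alpha(\mu)$ we need $\uD(z_\alpha)$. In the basis $e_1=N\alpha_1$, $e_2=M\alpha_2$, the degrees of the $z_\alpha$ are:
\[
\begin{array}{c|cccccc}
 & z_1&z_{1112}&z_{112}&z_\beta&z_{12}&z_2\\ \hline
3\nmid N&(1,0)&(3,1)&(2,1)&(3,2)&(1,1)&(0,1)\\
3\mid N&(1,0)&(1,1)&(2,3)&(1,2)&(1,3)&(0,1)
\end{array}
\]
Put $\tau=q_{21}^{MN}$. Then $\chi_{e_i}(g_{e_i})=1$ and $\chi_{e_1}(g_{e_2})=\chi_{e_2}(g_{e_1})^{-1}=\tau$. Each pair in the table is coprime, so $\mu\neq0$ forces $\tau=1$. As $p_\alpha(0)=z_\alpha$, we may assume that $\tau=1$. Then $Z$ is an ordinary commutative Hopf algebra. Write $\Delta'z=\uD z-z\ot1-1\ot z$.

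\begin{pro}\label{pro:copro}
Assume that $\tau=1$. If $3\nmid N$, then $\Delta'z_1=\Delta'z_2=0$ and
\begin{align*}
\Delta'z_{12}&=z_1\ot z_2,\\
\Delta'z_{112}&=z_1^2\ot z_2+s_1\,z_1\ot z_{12},\\
\Delta'z_{1112}&=z_1^3\ot z_2+s_2\,z_1^2\ot z_{12}+s_3\,z_1\ot z_{112},\\
\Delta'z_\beta&=z_1^3\ot z_2^2+s_4\,z_1^2\ot z_{12}z_2+s_5\,z_1\ot z_{12}^2\\
&\qquad+s_6\,z_{112}\ot z_{12}+(s_7\,z_1z_{112}+s_8\,z_{1112})\ot z_2,
\end{align*}
with $s_1=2$, $s_2=\dots=s_7=3$ and $s_8=-1$. If $3\mid N$, the same formulas hold after flipping the tensor factors and exchanging the indices $1\leftrightarrow2$, $12\leftrightarrow1112$ and $112\leftrightarrow\beta$.
\end{pro}
\begin{proof}
Let $\tB_{\leq\alpha}$ and $\tB_{\geq\alpha}$ be spanned by the ordered monomials in the $x_\eta$ with $\eta\leq\alpha$ and $\eta\geq\alpha$, respectively. By Theorem \ref{thm:ang}(a), $P_\alpha=\tB_{\leq\alpha}\ot\tB_{\geq\alpha}$ is a subalgebra of $\tB\ot\tB$. We claim that it contains $\uD x_\alpha$.

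For $\alpha\neq\beta$ this follows from the standard formula
\[
\uD x_{1^n2}\in x_{1^n2}\ot1+\sum_{k=0}^n\kk\,x_1^k\ot x_{1^{n-k}2}.
\]
For $\beta$, expand $\uD x_\beta=[\uD x_{112},\uD x_{12}]_c$. The only terms of the two arguments outside $P_\beta$ are $1\ot x_{112}$ and $x_{12}\ot1$. Their brackets with a term $a\ot b$ of the other argument are multiples of $a\ot[x_{112},b]_c$ and of $[a,x_{12}]_c\ot b$, respectively. The first is zero for $b=1$ and the second is zero for $a=1$. All the others lie in $P_\beta$ by Theorem \ref{thm:ang}(a). This proves the claim.

Hence $\uD z_\alpha\in P_\alpha\cap(Z\ot Z)$. When $3\nmid N$, the table of degrees leaves only the displayed terms, and the first coefficient in each line is $1$ by \eqref{eq:z}. Now compare the following coefficients in $(\Delta'\ot\id)\Delta'z=(\id\ot\Delta')\Delta'z$:
\[
\begin{array}{l|l|l}
z&\text{term}&\text{equation}\\ \hline
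z_{112}&z_1\ot z_1\ot z_2&2=s_1\\
z_{1112}&z_1^2\ot z_1\ot z_2&3=s_2\\
z_{1112}&z_1\ot z_1\ot z_{12}&2s_2=s_1s_3\\
z_\beta&z_1^2\ot z_1\ot z_2^2&3=s_4\\
z_\beta&z_1\ot z_1^2\ot z_2^2&3=s_5\\
z_\beta&z_1\ot z_{12}\ot z_{12}&s_1s_6=2s_5\\
z_\beta&z_{112}\ot z_1\ot z_2&s_7=s_6\\
z_\beta&z_1\ot z_{112}\ot z_2&s_7+s_3s_8=0
\end{array}
\]
These equations give the stated values.

The exchange of indices reverses the order of $\Delta_+$. Together with $e_1\leftrightarrow e_2$, it turns one row of the table of degrees into the other. So for $3\mid N$ the same argument applies to the opposite coproduct.
\end{proof}

\section{Cartan type $G_2$}\label{sec:G2}

Let $\nu_j=\deg r_j$. We consider the pairs $\lambda\in\kk^2$ such that
\begin{equation}\label{eq:lambda}
\lambda_j=0\quad\text{unless $\nu_j$ is admissible},\qquad j=1,2.
\end{equation}
Put $U(0)=\tH$ and, for $\lambda\neq0$,
\[
U(\lambda)=\mT/\big\langle r_1-\lambda_1(1-g_1^4g_2),\ r_2-\lambda_2(1-g_1g_2^2)\big\rangle.
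\]

\begin{lem}\label{lem:serre}
If $\lambda\neq0$, then $\qb=\qb_d$. For every lifting $L$, the map $\pi$ factors through $U(\lambda)$ for some $\lambda$ as in \eqref{eq:lambda}.
\end{lem}
\begin{proof}
The degrees $\nu_j=a\alpha_1+b\alpha_2$ are as follows:
\[
\begin{array}{c|ccccc}
j&1&2&3&4&5\\ \hline
(a,b)&(4,1)&(1,2)&(5,2)&(5,3)&(4,3)\\
(2a-3b,\,6b-3a)&(5,-6)&(-4,9)&(4,-3)&(1,3)&(-1,6)
\end{array}
\]
In all five cases $\chi_{\nu_j}(g_{\nu_j})=q^7$ by \eqref{eq:form}. So $\nu_j$ can be admissible only if $N=7$. Moreover, $\chi_{\nu_1}(g_1)=1$ gives $q_{12}=q^{-4}$, and $\chi_{\nu_2}(g_2)=1$ gives $q_{21}=q^{-6}$. For $N=7$, either equality implies $\qb=\qb_d$.

Suppose that $(g_{\nu_j},\chi_{\nu_j})=(g_i,\chi_i)$. Then $q^7=q_{ii}$, so $(i,N)$ is $(1,6)$ or $(2,4)$. By \eqref{eq:form}, the entry in the last row must be $(2,-3)$ modulo $6$, respectively $(-3,6)$ modulo $4$. This leaves two cases:
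\begin{itemize}[leftmargin=*,label=$\circ$]
\item $N=6$, $j=2$ and $g_2^2=1$; here $r_2=[x_1,x_2^2]_c$.
\item $N=4$, $j=1$ and $g_1^4=1$; here $r_1=[x_1^4,x_2]_c$.
\end{itemize}
Then $a_2^2$, respectively $a_1^4$, is primitive, so it is zero by Lemma \ref{lem:prim}. Hence $\pi(r_j)=0$ in these two cases. In all other cases, Lemma \ref{lem:prim} applies to $\pi(r_j)$ as soon as this element is skew-primitive.

The $r_j$ generate a graded Hopf ideal. So $\pi(r_j)$ is skew-primitive once $\pi$ kills every $r_k$ of lower total degree. If $N\neq7$, induction gives $\pi(r_j)=0$ for all $j$. If $N=7$, we use that $r_1$ and $r_2$ are primitive in $T(V)$. We get $\pi(r_j)=\lambda_j(1-g_{\nu_j})$ for $j=1,2$, which suffices by Theorem \ref{thm:ang}(c).
\end{proof}

\subsection{The generic case}\label{sec:generic}

Put $m_\alpha=\mu_\alpha g_\alpha^{N_\alpha}$. By Proposition \ref{pro:copro}, $\uu(\mu)$ is the quotient of $\mT$ by $r_1,\dots,r_5$ and six further relations. If $3\nmid N$, these are
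\begin{equation}\label{eq:rels}
\begin{aligned}
z_i&=\mu_i-m_i,\qquad i=1,2,\\
z_{12}&=\mu_{12}-m_{12}-z_1m_2,\\
z_{112}&=\mu_{112}-m_{112}-z_1^2m_2-2z_1m_{12},\\
z_{1112}&=\mu_{1112}-m_{1112}-z_1^3m_2-3z_1^2m_{12}-3z_1m_{112},\\
z_\beta&=\mu_\beta-m_\beta-z_1^3m_2^2-3z_1^2m_{12}m_2-3z_1m_{12}^2\\
&\qquad-3z_{112}m_{12}-(3z_1z_{112}-z_{1112})m_2.
\end{aligned}
\end{equation}
If $3\mid N$, they are
\begin{equation}\label{eq:rels3}
\begin{aligned}
z_i&=\mu_i-m_i,\qquad i=1,2,\\
z_{1112}&=\mu_{1112}-m_{1112}-z_1m_2,\\
z_\beta&=\mu_\beta-m_\beta-z_1m_2^2-2z_{1112}m_2,\\
z_{12}&=\mu_{12}-m_{12}-z_1m_2^3-3z_{1112}m_2^2-3z_\beta m_2,\\
z_{112}&=\mu_{112}-m_{112}-z_1^2m_2^3-3z_1z_{1112}m_2^2-3z_{1112}^2m_2\\
&\qquad-3z_{1112}m_\beta-z_1(3m_2m_\beta-m_{12}).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:generic}
Each $\uu(\mu)$ is a lifting of $V$ and a cocycle deformation of $\mH$. If $\qb\neq\qb_d$, then every lifting of $V$ is isomorphic to some $\uu(\mu)$.
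\end{theorem}
\begin{proof}
The first statement is Proposition \ref{pro:exist}. For the second, $\pi$ factors through $\tH$ by Lemma \ref{lem:serre}. Apply Proposition \ref{pro:all} to its restriction to $Z\#H$. We obtain $\mu$ such that $\pi$ kills the relations of $\uu(\mu)$. These relations generate $\ker\pi$, by (K) and Theorem \ref{thm:ang}(c).
\end{proof}

\begin{rem}\label{rem:generic}
After rescaling $\mu_\alpha$ by $c_\alpha$, this is \cite[Definition 4.4]{GJ}, with two corrections to the arXiv text. First, only $r_1$ and $r_2$ are imposed there, which is enough only for $N\neq4,6$. Second, \eqref{eq:rels3} gives different values for the scalars $\mathtt b_4,\mathtt b_5,\mathtt b_7,\mathtt b_8,\mathtt b_9$. For example, when $\tau=1$ coassociativity forces $3\mathtt b_6=\mathtt b_8\mathtt b_{10}$, and the printed values miss this by the factor $(1-q^{-1})^N$.
\end{rem}

\subsection{The degenerate case}

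Let $\qb=\qb_d$, and fix $\lambda\neq0$ as in \eqref{eq:lambda}. The \emph{class} of an element of degree $a\alpha_1+b\alpha_2$ is $a+3b\in\Z/7$. Put
\[
\kappa_1=\prod_{n=1}^4(1-q^{-n}),\qquad \kappa_2=(1-q^3)(1-q^6).
\]
For $p^7=1$, let $\partial_p$ be the operator $t^n\mapsto(1-p^n)t^{n-1}$ on $\kk[t]/(t^7)$. We define a space $W$ with basis $1,t,\dots,t^6$, and operators $Y_1,Y_2$ on it, by the table
\[
\begin{array}{c|c|c|c|c}
&W&Y_1&Y_2&\text{class of }t\\ \hline
\lambda_1\lambda_2\neq0&\kk[t]/(t^7-1)&\xi_1t&\xi_2t^3&1\\
\lambda_2=0&\kk[t]/(t^7)&t&\lambda_1\kappa_1^{-1}\partial_q^4&1\\
\lambda_1=0&\kk[t]/(t^7)&\lambda_2\kappa_2^{-1}\partial_{q^3}^2&t&3
\end{array}
\]
Here $(\xi_1,\xi_2)$ is a fixed solution of $\kappa_1\xi_1^4\xi_2=\lambda_1$ and $\kappa_2\xi_1\xi_2^2=\lambda_2$. With $x_i$ acting by $Y_i$, the space $W$ is a $\Z/7$-graded $T(V)$-module, and each class has dimension one. For $x\in T(V)$, let $\omega(x)$ be the constant term of $x\cdot1$.

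\begin{lem}\label{lem:W}
The element $r_j$ acts on $W$ by the scalar $\lambda_j$, for $j=1,2$. The form $\omega$ is invariant. If $x,y\in\mT$ and one of them has class $0$, then $\omega(xy)=\omega(x)\omega(y)$.
\end{lem}
\begin{proof}
Let $\mathsf L_i$ and $\mathsf R_i$ be left and right multiplication by $x_i$. They commute, and
\[
r_1=\prod_{n=1}^4(\mathsf L_1-q^{-n}\mathsf R_1)\,x_2,\qquad r_2=(\mathsf R_2-q^3\mathsf L_2)(\mathsf R_2-q^6\mathsf L_2)\,x_1.
\]
This gives the first claim in the first row, where $Y_1$ and $Y_2$ commute. The identity $\partial_p^nt-p^nt\partial_p^n=(1-p^n)\partial_p^{n-1}$ gives $r_1=\lambda_1$ in the second row and $r_2=\lambda_2$ in the third. In these two rows the other $r_j$ lowers the degree in $t$ by $7$, so it acts by zero.

Suppose that $\omega$ is nonzero in degree $\nu$. In the first row $\nu$ has class $0$, which means that $\nu\in\Z\nu_1+\Z\nu_2$. In the other rows, the degree in $t$ shows that $\nu\in\Z\nu_1$, respectively $\nu\in\Z\nu_2$. In every case $\chi_\nu=\eps$ by \eqref{eq:lambda}.

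Elements of $T(V)$ of class $0$ act on $W$ by diagonal matrices. This proves the last claim for $x,y\in T(V)$. It extends to $\mT$ by invariance, because $\omega(xhyh')=\chi_\nu(h)\eps(h')\omega(xy)$ for $y$ of degree $\nu$ and $h,h'\in H$.
\end{proof}

We can now apply Proposition \ref{pro:conj} with $R=T(V)$ and $\mathcal G=\{r_1,r_2\}$. It gives a cocycle $\sigma$ on $\tH$ and an isomorphism of Hopf algebras
\[
\Phi:\tH_\sigma\longrightarrow U(\lambda).
\]

\begin{pro}\label{pro:key}
Let $x,y\in\tH$, with one of them in $Z\#H$. Then $\sigma^{\pm1}(x,y)=\eps(x)\eps(y)$ and $\Phi(xy)=\Phi(x)\Phi(y)$. In particular, $\Phi$ restricts to a Hopf algebra map $Z\#H\to U(\lambda)$.
\end{pro}
\begin{proof}
The forms $\omega$ and $\bw$ vanish outside class $0$, so $\gamma$ preserves classes. Also $\omega\gamma=\bw*\omega=\eps$. If $x$ or $y$ has class $0$, then Lemma \ref{lem:W}, applied to representatives in $\mT$, gives
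\[
\sigma(x,y)=\omega(\gamma(x))\,\omega(\gamma(y))=\eps(x)\eps(y).
\]
Now $Z\#H$ has class $0$, since $\deg z_\alpha=7\alpha$. It is also a subcoalgebra. So $\sigma^{-1}$ is trivial on $(Z\#H)\ot\tH$ and on $\tH\ot(Z\#H)$, and there $x\cdot_\sigma y=xy$.
\end{proof}

The elements $\Phi(z_\alpha)$ have a closed form. Let $D$ act on the class $n$ component of $W$ by $q^n$, and let $\top$ denote the transpose in the basis $1,t,\dots,t^6$. In $\End W\ot\mT\ot\End W$, put
\[
X_i=-Y_i^{\top}D^{-1}\ot1\ot1+D^{-1}\ot x_i\ot1+D^{-1}\ot g_i\ot Y_i.
\]
Let $X_\alpha$ be the result of substituting $X_1,X_2$ for $x_1,x_2$ in the polynomial $x_\alpha$. With $e:\End W\to\kk$ the upper left matrix entry, define
\begin{equation}\label{eq:zhat}
\hat z_\alpha=c_\alpha^{-1}\,(e\ot\id\ot e)\big(X_\alpha^7\big)\in\mT.
\end{equation}

\begin{lem}\label{lem:zhat}
The element $\hat z_\alpha$ has top term $c_\alpha^{-1}x_\alpha^7$, and its image in $U(\lambda)$ is $\Phi(z_\alpha)$.
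\end{lem}
\begin{proof}
Let $\Gamma$ be the group generated by $g_1$ and $g_2$, and let $g\in\Gamma$ act on the class $n$ component of $W$ by $\chi_1(g)^n$. This gives a representation $\varrho$ of $T(V)\#\kk\Gamma$, with $\varrho(g_i)=D$ and $e\varrho=\omega$. The algebra map $((\varrho S)^{\top}\ot\id\ot\varrho)\Delta^{(2)}$ sends $x_i$ to $X_i$. Therefore
\[
\hat z_\alpha=(\omega S*\id*\,\omega)(c_\alpha^{-1}x_\alpha^7)=(\zeta*\Phi)(c_\alpha^{-1}x_\alpha^7),\qquad\text{where }\zeta=\omega S*\omega.
\]
This gives the top term. By \eqref{eq:sigmainv}, $\zeta(x)=\sigma^{-1}(S(x_{(1)}),x_{(2)})$. So $\zeta$ factors through $\tH$, and it equals $\eps$ on $Z\#H$ by Proposition \ref{pro:key}.
\end{proof}

\begin{definition}\label{def:deg}
For $\lambda\neq0$ as in \eqref{eq:lambda} and $\mu$ as in \eqref{eq:mu}, let $\uu(\lambda,\mu)$ be the quotient of $\mT$ by
\[
r_1=\lambda_1(1-g_1^4g_2),\qquad r_2=\lambda_2(1-g_1g_2^2),
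\]
and the six relations \eqref{eq:rels} with $\hat z_\alpha$ in place of $z_\alpha$. We also put $\uu(0,\mu)=\uu(\mu)$.
\end{definition}

\begin{theorem}\label{thm:deg}
Let $\qb=\qb_d$. Every lifting of $V$ is isomorphic to some $\uu(\lambda,\mu)$. Conversely, each $\uu(\lambda,\mu)$ is a lifting of $V$ and a cocycle deformation of $\mH$.
\end{theorem}
\begin{proof}
For $\lambda\neq0$, Proposition \ref{pro:key} and Lemma \ref{lem:zhat} show that
\[
\uu(\lambda,\mu)=U(\lambda)/\langle\Phi(p_\alpha(\mu)):\alpha\in\Delta_+\rangle.
\]

Let $L$ be a lifting. By Lemma \ref{lem:serre}, $\pi$ factors through some $U(\lambda)$. If $\lambda=0$, we argue as in Theorem \ref{thm:generic}. Otherwise we apply Proposition \ref{pro:all} to the Hopf algebra map $\pi\Phi:Z\#H\to L$. It gives $\mu$ such that $\pi$ kills the relations of $\uu(\lambda,\mu)$, and these generate $\ker\pi$ by (K).

For the converse we may assume that $\lambda\neq0$. Write $p_\alpha=p_\alpha(\mu)$ and $\chi=\chi_\alpha^{N_\alpha}$. By \eqref{eq:mu}, $p_\alpha$ is a sum of terms $zg_\nu$, where $z\in Z$ has weight $\chi$, $\nu\in7\Z^2$ and $\chi_\nu=\eps$. Such a $g_\nu$ is central in $\tH$ by \eqref{eq:form}. Hence
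\[
x_ip_\alpha=\chi(g_i)p_\alpha x_i,\qquad hp_\alpha=\chi(h_{(1)})p_\alpha h_{(2)},\quad h\in H.
\]
So the Hopf ideal that defines $\uu(\mu)$ is $J=\sum p_\alpha\tH=\sum\tH p_\alpha$. By Proposition \ref{pro:key},
\[
\Phi(J)=\sum\Phi(p_\alpha)U(\lambda)=\sum U(\lambda)\Phi(p_\alpha),
\]
which is the ideal that defines $\uu(\lambda,\mu)$.

For $z\in Z\#H$, the cocycle identity and Proposition \ref{pro:key} give
\[
\sigma(zx,y)=\eps(z)\sigma(x,y)=\sigma(x,yz).
\]
As $\eps(p_\alpha)=0$, the cocycle $\sigma$ descends to $\uu(\mu)$, and so does $\sigma^{-1}$, by its series expansion. Thus $\Phi$ induces an isomorphism $\uu(\mu)_\sigma\simeq\uu(\lambda,\mu)$. The form $\sigma$ is trivial on $H\ot H$, and cocycle deformations compose, so Proposition \ref{pro:exist} finishes the proof.
\end{proof}

\begin{rem}\label{rem:deg}
The proof also applies to the algebras $\uu(\lambda,\mu)$ as parametrized in \cite[\S4.2]{GJ}. They are defined there from the algebra $\mathcal A=\mT/\langle r_1-\lambda_1,r_2-\lambda_2\rangle$, the coaction $\delta:\mathcal A\to U(\lambda)\ot\mathcal A$ induced by $\Delta$, and a right colinear algebra map $\gamma':Z\#H\to\mathcal A$ that fixes $H$, found by computer.

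Our $\gamma$ induces a colinear bijection $\tH\to\mathcal A$. So $\gamma'=\vartheta*\gamma$ with $\vartheta=\omega\gamma'$, and $\vartheta$ is a character by Lemma \ref{lem:W}. Hence $\delta\gamma'=(\Phi'\ot\gamma')\Delta$, where $\Phi'=\vartheta*\Phi*\vartheta^{-1}$. The power relations defined in \cite{GJ} thus read $\Phi'(p_\alpha(\mu))=0$, after rescaling by the $c_\alpha$. Now $\Phi':Z\#H\to U(\lambda)$ is again a Hopf algebra map that fixes $H$ and preserves top terms, so the first half of the proof above holds with $\Phi'$ in place of $\Phi$. Formula \eqref{eq:zhat} replaces the machine expansion of these relations in a PBW basis, which we neither use nor check.
\end{rem}

\section*{Appendix}

We show that conditions (L1) and (L2) are not automatic. The bosonization of the quantum shuffle algebra of $V$ has coradical $H$ and infinitesimal braiding $V$, and it violates (L1).

Condition (L2) holds for every group algebra $H$: take for $a_i$ a skew-primitive representative that is an eigenvector of conjugation by the central element $g_i$. It can fail for other cosemisimple $H$, as follows.

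Let $K$ be the dual of the Taft algebra generated by a group-like $\chi$ and an element $f$, with
\[
\chi^N=\eps,\qquad f^N=0,\qquad \chi f=qf\chi,\qquad \Delta f=\eps\ot f+f\ot\chi.
\]
The regular comodule $K$ is self-dual. So $K\oplus\kk^n$ has an invariant nondegenerate bilinear form $E$, standard on the trivial comodule $\kk^n$, and $K$ is a quotient of the universal Hopf algebra $H'$ of this form. By \cite[Theorem 1.1]{Bi}, the comodule category of $H'$ is equivalent to that of $\mathcal O_v(SL_2)$, where $v+v^{-1}=-\operatorname{tr}(E^{-1}E^{\top})$. The trace increases by one with $n$. For large $n$, then, $v$ is not a root of unity and $H'$ is cosemisimple.

Take $q_{21}=1$. Let $H=H'\rtimes\Z^2$, where the generator $g_2$ is central and $g_1hg_1^{-1}=\chi^{-1}(h_{(1)})h_{(2)}\chi(h_{(3)})$ for $h\in H'$. Extend $\chi$ and $\eps$ to characters $\chi_1$ and $\chi_2$ of $H$ by $\chi_j(g_i)=q_{ij}$. This is a principal realization of $V$.

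Extend $f$ to $H$ as a skew-derivation with $f(g_i)=0$, and pull $f$ and $\chi_1$ back to $\mH$. Let $d\in\mH^*$ be supported in degree $\alpha_1$, with $d(x_1h)=\eps(h)$. Then
\[
\Delta d=d\ot\eps+\chi_1\ot d,\qquad \chi_1d=qd\chi_1,\qquad fd=df,\qquad d^N=0.
\]
Put $\exp_q(X)=\sum_{k<N}X^k/(k)_q!$ and $\sigma=\exp_q(f\ot d)$. The elements $A=\eps\ot f\ot d$, $B=f\ot\chi_1\ot d$ and $C=f\ot d\ot\eps$ satisfy $BA=qAB$, $BC=qCB$ and $AC=CA$. The $q$-binomial formula gives
\[
\exp_q(C)\exp_q(A+B)=\exp_q(A)\exp_q(C+B),
\]
which is the cocycle identity for $\sigma$.

Then $L=\mH_\sigma$ satisfies $\gr L=\mH$. Conjugation by $g_1$ shows that the only candidate for $a_1$ is $x_1$. However, for $h\in H'$,
\[
h\cdot_\sigma x_1-\chi_1(h_{(1)})\,x_1\cdot_\sigma h_{(2)}=f(h_{(1)})h_{(2)}-h_{(1)}g_1f(h_{(2)}),
\]
and $\chi_2$ takes the value $(1-q^{-3})f(h)$ on the right-hand side. So $L$ violates (L2), and it is not isomorphic to any of the algebras in the Main Theorem.

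\end{document}
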